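\documentclass[aps,prd,amsmath,amssymb]{revtex4}

\begin{document}

\title{Extension of noncanonical warm inflation to imperfect heat baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the scalar power spectrum of strongly dissipative noncanonical warm inflation for a heat bath with
viscosity and any finite number of relaxing variables, such as chemical potentials. The associated noises are
included. A linear stability analysis leads to three characteristic polynomials. The leading root of one of them
gives the growth exponent of the spectrum, and the amplitude is a single integral of gamma functions of the roots of
all three. The formula is proved at leading order in slow roll, uniformly down to zero viscosity and zero inflaton
inertia. A growing mode exists whenever faster expansion weakens the steady friction force of a stable bath, so
neither shear viscosity nor a small sound speed can remove it. A chemical potential can. For sphaleron heating of a
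conformal plasma with a diluted charge, we obtain the exponent and the amplitude in closed form.
\end{abstract}
\maketitle

\section{Introduction}

An early period of accelerated expansion accounts for the flatness and homogeneity of the Universe \cite{Guth}. In
warm inflation \cite{BereraFang} the inflaton sustains a heat bath during this period, and the thermal noise of the
bath seeds the density fluctuations. Zhang and Zhu \cite{ZZ} extended this scenario to noncanonical fields. They
generalized the slow-roll conditions of Moss and Xiong \cite{MX}, and estimated the spectrum by a freeze-out
argument in which the bath is not perturbed.

The perturbations of the bath are important when the dissipation coefficient depends on temperature,
$\Upsilon\propto T^c$. Graham and Moss \cite{GM} found a growing mode that multiplies the spectrum by a factor
proportional to $r^{3c}$ at large $r=\Upsilon/3H$. They matched approximate solutions on two scales, and Motaharfar
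and Ramos \cite{MR} adapted the method to a Dirac-Born-Infeld (DBI) field. For a perfect radiation fluid the spectrum
is now known accurately from numerical work \cite{MG,codes}.

Less is known for other baths. The effect of shear viscosity on the exponent was estimated in \cite{GM}. A numerical
study found no growing mode above a critical viscosity \cite{BBR}, and the viscous noise was added, again
numerically, in \cite{BBMR}. Chemical potentials arise in warm inflation with Standard Model interactions \cite{BDZ},
where they can be large \cite{Mojahed}. Their fluctuations have been integrated numerically in particular models
\cite{BHM,NNS}, and Ref.~\cite{NNS} constructs a general effective theory of a reacting bath. To our knowledge, no
analytic amplitude has been given for the growing mode in a viscous or reacting bath. In this paper we derive one
for a whole class of such baths and for a general kinetic term. The result is Eqs.~(\ref{main}) and (\ref{C}). The
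idea of matching two scales is taken from \cite{GM}. We solve both limiting problems for the general bath and prove
that the matching is valid.

Section \ref{sec2} sets up the equations. Section \ref{sec3} treats the stability of the slow-roll solution at all
wavelengths. In Sec.~\ref{sec4} we obtain the spectrum and apply it to viscous radiation and to a charged plasma.
Section \ref{sec5} contains the conclusions.

\section{Noncanonical warm inflation with an imperfect bath}\label{sec2}

Take ${\cal L}=K(X)-V(\phi)$, with ${\cal L}_X>0$ and $c_s^{-2}=1+2X{\cal L}_{XX}/{\cal L}_X>0$. Let $F$ be the
friction force and $w$ the enthalpy density of the bath, including any bulk pressure. The slow-roll equations are
\begin{equation}
3H{\cal L}_X\dot\phi+F+V_\phi=0,\qquad F\dot\phi=3Hw .
\end{equation}
We define
\begin{equation}
r=\frac{F}{3H\dot\phi},\qquad \varepsilon=\frac{{\cal L}_X}{3r},\qquad m=\frac{\varepsilon}{c_s^2}.
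\end{equation}
Strong dissipation means $\varepsilon\to0$. The inertia parameter $m$ may stay finite in this limit if the sound
speed is small.

As in \cite{GM,MG}, we work at leading order in slow roll and keep only the thermal contribution to the spectrum.
Background coefficients are then constant, metric perturbations drop out, and $\psi=H\delta\phi/\dot\phi$ tends to
minus the curvature perturbation $\zeta$ outside the horizon. Write $z=k/aH$, $N=\ln a$ and $D=d/dN$. The local
expansion rate of the bath is $H(1+h)$.

We describe the perturbed state of a fluid element by a finite vector ${\bf q}$. Its entries may be the temperature,
charge densities or relaxing viscous stresses. They are driven by $D\psi$ and $h$, and they enter the friction and
the longitudinal stress $p_L$ through
\begin{equation}
\frac{\delta F}{F}=\nu D\psi+{\bf c}_1\cdot{\bf q}-\xi_1,\qquad
-\frac{\delta p_L}{3w}=\sigma h+{\bf c}_2\cdot{\bf q}-\xi_2 .
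\end{equation}
Here $\nu>0$ measures the instantaneous friction, $\sigma\ge0$ is the viscosity, and the $\xi_i$ are noises. We leave
out charge diffusion, heat conduction, and instantaneous cross coefficients between friction and stress. The
inflaton equation, the divergence of the Euler equation with force density $-F\nabla\delta\phi$, and the relaxation
equation are
\begin{align}
mD(D+3)\psi+\varepsilon z^2\psi+\nu D\psi+{\bf c}_1\cdot{\bf q}&=\xi_1,\label{F1}\\
(D+3)(h/z^2)+\sigma h+{\bf c}_2\cdot{\bf q}-\psi&=\xi_2,\label{F2}\\
-D{\bf q}+A{\bf q}+{\bf b}_1D\psi+{\bf b}_2h&=\boldsymbol\xi_3 .\label{F3}
\end{align}
The real matrix $A$ and vectors ${\bf b}_i,{\bf c}_i$ specify the bath. Its high-frequency sound speed is given by
$v^2={\bf c}_2\cdot{\bf b}_2$, which we take to be positive. The Hubble damping in Eq.~(\ref{F1}) corresponds to
$3H{\cal L}_Xc_s^{-2}\delta\dot\phi$, because ${\cal L}_X$ is also perturbed. The factor $c_s^{-2}$ is absent from
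this term in the Langevin equation of \cite{ZZ}.

The noise $\xi=(\xi_1,\xi_2,\boldsymbol\xi_3)$ is white,
\begin{equation}
\langle\xi_{\bf k}(N)\xi^T_{{\bf k}'}(N')\rangle=\frac{2TH}{a^3F\dot\phi}\,{\cal N}\,
(2\pi)^3\delta^3({\bf k}+{\bf k}')\delta(N-N').
\end{equation}
The fluctuation-dissipation relation makes $\xi_2$ proportional to $\sqrt\sigma$. Accordingly, for
$R=(R_1,R_2,{\bf R}_3)$ we let ${\cal N}(R)=R^\dagger{\cal N}R$ be any fixed nonnegative form in
$(R_1,\sqrt\sigma R_2,{\bf R}_3)$.

For example, take radiation with $F=\Upsilon\dot\phi$, $\Upsilon\propto T^c$ and shear viscosity $\eta$. The only
variable is $q=\delta\rho/4\rho$, and energy conservation reads $(D+4)q+h=D\psi+\delta F/F$. With the
Landau-Lifshitz stress noise \cite{BBMR} we have
\begin{equation}\label{rad}
\begin{gathered}
\nu=1,\quad\sigma=\eta H/\rho,\quad A=c-4,\quad b_1=2,\quad b_2=-1,\quad c_1=c,\quad c_2=-\tfrac13,\\
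{\cal N}(R)=|R_1+R_3|^2+\tfrac13\sigma|R_2|^2 .
\end{gathered}
\end{equation}

The response $R$ of the final value of $\psi$ to the noises obeys the adjoint equations. With $y=\varepsilon z^2$,
and a prime or $\partial$ denoting the derivative with respect to $\tau=\ln z$, they are
\begin{align}
m(R_1''+3R_1')+\nu R_1'+yR_1+{\bf b}_1\cdot{\bf R}_3'-R_2&=0,\label{R1}\\
(R_2'+3R_2)/z^2+\sigma R_2+{\bf b}_2\cdot{\bf R}_3&=0,\label{R2}\\
-{\bf R}_3'+A^T{\bf R}_3+{\bf c}_1R_1+{\bf c}_2R_2&=0.\label{R3}
\end{align}
Indeed, these equations imply $DJ=R\cdot\xi$ for
\begin{equation}\label{J}
J=mR_1D\psi+\psi\left[m(R_1'+3R_1)+\nu R_1+{\bf b}_1\cdot{\bf R}_3\right]+hR_2/z^2-{\bf q}\cdot{\bf R}_3 .
\end{equation}
On a stable background $D\psi$ and ${\bf q}$ decay as $z\to0$, while $h/z^2\to\psi/3$. We choose the solution $R$
that is a power series in $z^2$, with $R_2=0$ and $(\nu+3m)R_1+{\bf b}_1\cdot{\bf R}_3=1$ at $z=0$. Then $J\to\psi$,
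and the spectrum generated by the noise is
\begin{equation}\label{spec}
{\cal P}_\zeta=\frac{H^3T}{3\pi^2r\dot\phi^2}\,I,\qquad I=\int_{-\infty}^{\infty}z^3{\cal N}(R)\,d\tau .
\end{equation}
This holds for every $r$. It remains to evaluate $I$.

\section{Stability analysis}\label{sec3}

Let $d(s)=\det(s-A)$, and define the $2\times2$ matrix
\begin{equation}
Z_{ij}(s)={\rm diag}(\nu,\sigma)_{ij}+{\bf c}_i\cdot(s-A)^{-1}{\bf b}_j .
\end{equation}
We introduce the polynomials
\begin{equation}\label{poly}
\begin{aligned}
P_0&=d\,[Z_{11}+m(s+3)],& P_1&=sP_0Z_{22}+P_3Z_{12},\\
P_2&=d\,Z_{22},& P_3&=d\,(1-sZ_{21}).
\end{aligned}
\end{equation}
Eliminating ${\bf q}$ shows that $sP_0$, $P_1$ and $P_2$ are, up to sign, the determinants of three limiting systems
with constant coefficients. Their roots describe modes $e^{sN}$ of Eqs.~(\ref{F1})--(\ref{F3}), and equally modes
$e^{s\tau}$ of the adjoint equations.

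Homogeneous perturbations have $h=0$ and determinant $sP_0$. The root $s=0$ is a shift along the trajectory. Thus the
slow-roll solution is a linear attractor exactly when
\begin{equation}\label{C1}
{\rm Re}\,s<0\quad\text{at every root of }P_0 .
\end{equation}
For $1\ll z\ll\varepsilon^{-1/2}$ both terms containing $z$ are small, and the determinant is $P_1$. The total stress
is then uniform, as in Field's isobaric thermal instability \cite{Field}. For $y\gg1$ the gradient term pins the
inflaton, and the determinant of the remaining equations is $P_2$. Because of the weight $z^3$ in Eq.~(\ref{spec}),
we require
\begin{equation}\label{C2}
{\rm Re}\,s<-\tfrac32\quad\text{at every root of }P_2 .
\end{equation}
Sound waves must also be damped. A sufficient condition will turn out to be
\begin{equation}\label{C3}
\alpha+\min(0,g\kappa/\nu)>-1,\qquad
\alpha=-\frac{{\bf c}_2\cdot A{\bf b}_2}{v^2},\quad g=\frac{{\bf c}_2\cdot{\bf b}_1-1}{v^2},\quad
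\kappa={\bf c}_1\cdot{\bf b}_2 .
\end{equation}

At large $|s|$ the ratios $P_0/d$, $sP_2/d$ and $P_1/d$ behave as $\nu+m(s+3)$, $\sigma s+v^2$ and the product of
these two. All three leading coefficients are therefore positive. The extra roots that appear when $m$ or $\sigma$
leaves zero enter from ${\rm Re}\,s=-\infty$, so Eqs.~(\ref{C1}) and (\ref{C2}) persist under small changes of
$m,\sigma\ge0$.

Let $\Lambda$ be the largest real part of a root of $P_1$. From Eq.~(\ref{poly}),
\begin{equation}\label{crit}
P_1(0)=d(0)Z_{12}(0),\qquad Z_{12}(0)=\left(\frac{\partial\ln F}{\partial\ln H}\right)_{\dot\phi},
\end{equation}
where the derivative is taken along steady states of the bath. If the bath is stable at fixed $\dot\phi$, then
$d(0)>0$. A negative derivative then forces $P_1$ to have a positive root. \emph{There is thus a growing mode
whenever faster expansion weakens the steady friction, for all values of $m$ and $\sigma$.}

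For the radiation bath (\ref{rad}) we find
\begin{equation}\label{radpoly}
\begin{aligned}
P_0&=(s+4-c)[1+m(s+3)]+2c,& P_1&=\sigma sP_0+\tfrac13s[1+m(s+3)]-c,\\
P_2&=\sigma(s+4-c)+\tfrac13,& P_3&=\tfrac53s+4-c .
\end{aligned}
\end{equation}
The condition $|c|<4$ of \cite{ZZ} implies Eq.~(\ref{C1}). Conditions (\ref{C2}) and (\ref{C3}) have no counterpart
in a homogeneous analysis. They read $3\sigma(2c-5)<2$ and $-5/4<c<5$.

We now show that the limiting systems control the full equations. From here on, $(m,\sigma)$ lies in a small
neighborhood of a point $(m_0,\sigma_0)$, with $m_0,\sigma_0\ge0$, at which Eqs.~(\ref{C1})--(\ref{C3}) hold. The
other bath coefficients are fixed. Constants $C$ do not depend on $\varepsilon$, $m$ or $\sigma$. Set
\begin{equation}
\Pi={\bf b}_2\cdot{\bf R}_3,\qquad{\bf R}_\perp={\bf R}_3-{\bf c}_2\Pi/v^2,\qquad
U=-m(R_1'+3R_1)-\nu R_1-g\Pi .
\end{equation}
Equations (\ref{R1})--(\ref{R3}) become
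\begin{equation}\label{first}
\begin{aligned}
\Pi'&=-\alpha\Pi+\kappa R_1+v^2R_2+L({\bf R}_\perp),& R_2'&=-3R_2-z^2(\sigma R_2+\Pi),\\
mR_1'&=-(\nu+3m)R_1-g\Pi-U,& U'&=yR_1+L(\Pi,R_1,{\bf R}_\perp),\\
{\bf R}_\perp'&=L(\Pi,R_1,{\bf R}_\perp),
\end{aligned}
\end{equation}
where each $L$ is a linear expression with fixed coefficients. With $\hat y=y+y_0$, consider the energy
\begin{equation}
E=\frac12\left[\Pi^2+\frac{v^2R_2^2}{z^2}+|{\bf R}_\perp|^2+\varpi\left(mR_1^2+\frac{U^2}{\hat y}\right)\right]
+\theta\frac{\Pi R_2}{z^2}+\varpi m\frac{R_1U}{\hat y}.
\end{equation}
The cross terms share the damping between the two variables of each oscillator, a standard device \cite{Villani}.
They are small compared with the bracket when $z$ and $y_0$ are large. Put
\begin{equation}
S=({\bf R}_\perp,\sqrt\sigma\,\Pi,U/\hat y),\qquad \Sigma=(\Pi,R_1,\sqrt\sigma R_2,R_2/z).
\end{equation}
In the derivative of $E$ the terms $\pm v^2\Pi R_2$ cancel. The terms $-\varpi UR_1$ and $\varpi UR_1y/\hat y$ combine
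into a multiple of $R_1U/\hat y$. We are left with
\begin{align}
E'\le{}&-(\alpha+\theta)\Pi^2+(\kappa-\varpi g)\Pi R_1-\varpi\nu R_1^2-v^2\sigma R_2^2
-(4-\theta)\frac{v^2R_2^2}{z^2}\nonumber\\
&-2\varpi\left(mR_1^2+\frac{U^2}{\hat y}\right)+C|S|(|S|+|\Sigma|)+C_0\left(\frac1z+\frac1{y_0}\right)|\Sigma|^2,
\end{align}
where $C_0$ does not depend on $y_0$. Now
$\inf_{\varpi>0}(\kappa-\varpi g)^2/4\varpi\nu=\max(0,-g\kappa/\nu)$. By Eq.~(\ref{C3}) we can therefore choose
$\varpi>0$, $\beta\in(3/2,2)$ and $\theta<4-\beta$ such that
$(\alpha+\theta-\beta)\Pi^2-(\kappa-\varpi g)\Pi R_1+\varpi\nu R_1^2$ is positive definite. Next we take $y_0$ large
and apply Young's inequality to $|S||\Sigma|$. For all $z$ above a fixed value, this gives
\begin{equation}\label{energy}
E'\le-2\beta E-C^{-1}(R_1^2+\sigma R_2^2)+C|S|^2 .
\end{equation}
Since $|S|^2\le CE$, it follows that
\begin{equation}\label{local}
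E'\le CE,\qquad\int_\tau^{\tau+1}\left(R_1^2+\sigma R_2^2+|{\bf R}_3|^2\right)d\tau\le CE(\tau).
\end{equation}
We write $\|R\|=E^{1/2}$.

These bounds allow us to pass to limits. Take a sequence of solutions with $(m,\sigma)\to(m_0,\sigma_0)$, and base
points at which $E$ is bounded, $z\to\infty$ and $y\to y_*\in[0,\infty]$. Measure $\tau\ge0$ from the base point. By
Eqs.~(\ref{first}) and (\ref{local}), $S'$ is locally bounded in $L^2$. Along a subsequence, $S$ therefore converges
locally uniformly, and $R_1$ and ${\bf R}_3$ converge weakly in $L^2$. By Eq.~(\ref{R3}), $R_2$ converges as a
distribution, and $R_2/z^2\to0$. The limit satisfies Eqs.~(\ref{R1}) and (\ref{R3}) with $y=y_*e^{2\tau}$, together
with
\begin{equation}\label{iso}
\sigma R_2+{\bf b}_2\cdot{\bf R}_3=0 .
\end{equation}
We call these three equations the isobaric system. If $y_*=0$, its exponents are the roots of $P_1$. If $y_*=\infty$,
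division by $y$ turns Eq.~(\ref{R1}) into $R_1=0$. In that case $U/\hat y\to0$ and the exponents are the roots of
$P_2$.

Suppose that $\Lambda>-3/2$ is attained only by one simple real root or by one simple conjugate pair. We call these
the leading roots and denote them by $\lambda$. Let $(\psi_\lambda,h_\lambda,{\bf q}_\lambda)e^{\lambda N}$ solve
Eqs.~(\ref{F1})--(\ref{F3}) without the noise and without the two terms containing $z$. Inserting it in Eq.~(\ref{J})
gives an expression $e^{\lambda N}J_\lambda$. The two omitted terms play the role of $\xi$ in $DJ=R\cdot\xi$, so
\begin{equation}\label{Jl}
J_\lambda'=\lambda J_\lambda-y\psi_\lambda R_1-(\lambda+5)h_\lambda R_2/z^2 .
\end{equation}
Also $|J_\lambda|\le C\|R\|$ for $y\le1$. On the isobaric system with $y=0$ we have $J_\lambda'=\lambda J_\lambda$,
so $J_\lambda$ vanishes on all other modes. On its own mode it is the $s$ derivative of the matrix of the system,
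taken between the left and right null vectors. This is nonzero for a simple root. That mode has $R_1\neq0$, because
$P_2(\lambda)\ne0$, and we normalize $J_\lambda=R_1$ on it.

Choose $\Lambda'\in(-3/2,\Lambda)$ to the right of all other roots of $P_1$. Choose $\beta'\in(3/2,\beta)$ with all
roots of $P_2$ to the left of $-\beta'$. We claim that there are $\Theta,C,\delta_0>0$ such that every real solution
obeys
\begin{align}
\|R(\tau+\Theta)\|&\le e^{\Lambda'\Theta}\|R(\tau)\|+C|J_\lambda(\tau)|&&\text{if }y\le\delta_0,\label{mid}\\
\|R(\tau+\Theta)\|&\le e^{-\beta'\Theta}\|R(\tau)\|&&\text{if }y\ge1/\delta_0,\label{tail}
\end{align}
provided that $z\ge1/\delta_0$ and that $(m,\sigma)$ is within $\delta_0$ of $(m_0,\sigma_0)$.

If Eq.~(\ref{mid}) fails for a given $\Theta$ and all $C,\delta_0$, there is a sequence as above with $y_*=0$,
$\|R(0)\|=1$, $J_\lambda(0)\to0$ and $\|R(\Theta)\|\ge e^{\Lambda'\Theta}$. By Eq.~(\ref{Jl}), its limit contains no
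leading mode. The limit of $S$ then lies in a fixed finite-dimensional space of exponential polynomials, and is
bounded on $[0,1]$ by a fixed constant. Hence $|S|\le C_1e^{\Lambda''\tau}$, with $\Lambda''\in(-\beta,\Lambda')$ and
$C_1$ independent of $\Theta$ and of the sequence. Integrating Eq.~(\ref{energy}) gives
$\limsup\|R(\Theta)\|\le C_2e^{\Lambda''\Theta}$, which is a contradiction for large $\Theta$. The same argument with
$y_*=\infty$ and the roots of $P_2$ proves Eq.~(\ref{tail}). If instead $\Lambda<-3/2$, it proves Eq.~(\ref{mid}) with
some $\Lambda'<-3/2$ and no $J_\lambda$ term.

\section{Cosmological perturbations}\label{sec4}

For a polynomial $P=p_0\prod_{i=1}^l(s-s_i)$ with $p_0>0$, define
\begin{equation}\label{br}
[P]_a^b=(2^lp_0)^{(b-a)/2}\prod_{i=1}^l\frac{\Gamma((b-s_i)/2)}{\Gamma((a-s_i)/2)} .
\end{equation}
This interpolates the products $[P]_a^{a+2j}=P(a)P(a+2)\cdots P(a+2j-2)$. We shall use two standard properties of
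${}_pF_q(a_i;b_i;-t)$ for $q=p$ or $q=p+1$ \cite{DLMF}. First, its expansion as $t\to+\infty$ contains one algebraic
series for each $a_i$. When ${\rm Re}\,a_1$ is minimal and $a_1$ is not repeated, its series begins with
\begin{equation}\label{asy}
t^{-a_1}\prod_{i\ne1}\frac{\Gamma(a_i-a_1)}{\Gamma(a_i)}\prod_i\frac{\Gamma(b_i)}{\Gamma(b_i-a_1)} .
\end{equation}
The rest of the expansion is exponentially small for $q=p$, and consists of powers times $e^{\pm2i\sqrt t}$ for
$q=p+1$. Second, in its strip of convergence the Mellin transform is
\begin{equation}\label{mel}
\int_0^\infty t^{x-1}{}_pF_q(a_i;b_i;-t)\,dt=\Gamma(x)\prod_i\frac{\Gamma(a_i-x)}{\Gamma(a_i)}
\prod_i\frac{\Gamma(b_i)}{\Gamma(b_i-x)} .
\end{equation}

We begin near the horizon. Write $R_i=\sum_jR_{i,j}z^{2j}$ and eliminate ${\bf R}_3$. With all functions evaluated at
$s=2j$, and $R_{1,-1}=R_{2,0}=0$, we obtain
\begin{equation}\label{rec}
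sP_0R_{1,j}-P_3R_{2,j}=-\varepsilon d\,R_{1,j-1},\qquad
Z_{12}R_{1,j}+Z_{22}R_{2,j}=-(s+5)R_{2,j+1}.
\end{equation}
The normalization gives $R_{1,0}=d(0)/P_0(0)$. Before the elimination, the equations at order $j\ge1$ have
determinant $\pm s(s+3)P_0\neq0$. The series is thus unique, and the case $d(2j)=0$ follows by continuity. The
coefficients are $O(C^j/j!)$. Hence $R$ is entire, and it depends continuously on $(\varepsilon,m,\sigma)$ on bounded
ranges of $z$.

At $\varepsilon=0$, Eq.~(\ref{rec}) is solved by $R_1=P_3(\partial)\Phi$ and $R_2=\partial P_0(\partial)\Phi$, where
\begin{equation}\label{Phi}
\Phi=\sum_{j\ge0}\Phi_jz^{2j},\qquad\Phi_0=\frac1{P_0(0)},\qquad
\frac{\Phi_{j+1}}{\Phi_j}=-\frac{P_1(2j)}{(2j+2)(2j+5)P_0(2j+2)} .
\end{equation}
This is a hypergeometric series, with $q=p$ for $\sigma>0$ and $q=p+1$ for $\sigma=0$. Put
$P_\lambda=P_1/(s-\lambda)$. By Eq.~(\ref{asy}), the coefficient of $z^\lambda$ in $R_1$ at large $z$ is
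\begin{equation}\label{B}
B_\lambda=\frac{\Gamma(5/2)\,P_3(\lambda)}{2^{\lambda/2}\,\Gamma((5+\lambda)/2)}\,
\frac{[P_\lambda]_0^\lambda}{[P_0]_0^{\lambda+2}} .
\end{equation}

Next we carry this coefficient across the range $1\ll z\ll\varepsilon^{-1/2}$. Let $M$ be the supremum of
$z^{-\Lambda}\|R\|$ between a large $z_1$ and $z$. Equations (\ref{Jl}) and (\ref{local}) give
\begin{equation}\label{drift}
\left|z^{-\lambda}J_\lambda(z)-z_1^{-\lambda}J_\lambda(z_1)\right|\le C(z_1^{-1}+y)M .
\end{equation}
Iterating Eq.~(\ref{mid}) and summing the geometric series yields
$M\le Cz_1^{-\Lambda}\|R(z_1)\|+C(z_1^{-1}+y)M$. For $z_1$ large and $y$ small the last term can be absorbed, so $M$
is bounded. Together with Eqs.~(\ref{local}) and (\ref{tail}), this proves
\begin{equation}\label{bound}
\|\varepsilon^{\Lambda/2}R\|\le C\min(y^{\Lambda/2},y^{-\beta'/2})\qquad(z\ge z_1).
\end{equation}
At $\varepsilon=0$, Eq.~(\ref{drift}) shows that $z^{-\lambda}J_\lambda$ has a limit, approached uniformly in
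$(m,\sigma)$. To identify it, translate $R$ to large $z$ and divide by $z^\Lambda$. Any limit is an isobaric solution
bounded by $Ce^{\Lambda\tau}$ on the whole line. It consists of leading modes, so it has $R_1=\sum_\lambda J_\lambda$.
The rapidly oscillating part of the expansion of $\Phi$ vanishes in this weak limit. The limit of
$z^{-\lambda}J_\lambda$ is therefore $B_\lambda$. Continuity in $\varepsilon$ at fixed $z_1$ and Eq.~(\ref{drift}) now
give, as $\varepsilon\to0$,
\begin{equation}\label{match}
z^{-\lambda}J_\lambda=B_\lambda+o(1)+O(z^{-1}+y).
\end{equation}

We turn to the region where $y$ is of order one. Cramer's rule applied to the isobaric system gives
$P_1(\partial)R_1+P_2(\partial)(yR_1)=0$. Since $\deg P_2<\deg P_1$, the point $y=0$ is a regular singular point, and
its exponents are the roots of $P_1$. A solution with $R_1=0$ has the exponents of $P_2$, and is not
$O(y^{\Lambda/2})$ unless it vanishes. The solutions that are $O(y^{\Lambda/2})$ are therefore spanned by the
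Frobenius solutions $R^\lambda$ of the leading roots,
\begin{equation}\label{outer}
R_1^\lambda=y^{\lambda/2}\sum_{j\ge0}\frac{(-y/2)^j}{j!}\,
\frac{[P_2]_{\lambda+2}^{\lambda+2+2j}}{[P_\lambda]_{\lambda+2}^{\lambda+2+2j}} .
\end{equation}
These also depend continuously on $(m,\sigma)$. Consider the difference
\begin{equation}
\Delta R=\varepsilon^{\Lambda/2}R-\sum_\lambda\varepsilon^{(\Lambda-\lambda)/2}B_\lambda R^\lambda
\end{equation}
as a function of $y$. By Eq.~(\ref{bound}) and the compactness shown in Sec.~\ref{sec3}, every sequence
$\varepsilon\to0$ has a subsequence on which $\Delta R$ tends weakly to a combination of the $R^\lambda$. By
Eq.~(\ref{match}), its coefficients vanish. Hence the quantity $S$ formed from $\Delta R$ tends to zero locally
uniformly.

Fast oscillations could still contribute to $I$, so we need strong convergence. The difference $\Delta R$ obeys
Eq.~(\ref{first}) with a locally bounded source in the equation for $R_2'$. This adds only $O(E^{1/2}/z)$ to
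Eq.~(\ref{energy}). Integrating from a small $y_2$ gives $\limsup\|\Delta R(y)\|^2\le Cy_2^\Lambda(y_2/y)^\beta$,
which vanishes as $y_2\to0$ because $\Lambda+\beta>0$. The dissipative term in Eq.~(\ref{energy}) then shows that
$\int{\cal N}(\Delta R)\,d\tau\to0$ on compact ranges of $y>0$. By Eqs.~(\ref{local}) and (\ref{bound}), the regions
$y<y_2$ and $y>y_3$ contribute at most $C(y_2^{\Lambda+3/2}+y_3^{3/2-\beta'})+o(1)$ to $\varepsilon^{\Lambda+3/2}I$.
The limiting solutions inherit the same bounds.

We may thus replace $R$ in Eq.~(\ref{spec}) by $\sum_\lambda\varepsilon^{-\lambda/2}B_\lambda R^\lambda$. By
Eq.~(\ref{mel}), the transform $\int R_1e^{-s\tau}d\tau$ of this sum is
$\frac12\sum_\lambda(2/\varepsilon)^{(\lambda-s)/2}W_\lambda(s)$, where
\begin{equation}\label{W}
W_\lambda(s)=B_\lambda\,\Gamma\!\left(\frac{\lambda-s}2\right)
\frac{[P_2]_{\lambda+2}^{s+2}}{[P_\lambda]_{\lambda+2}^{s+2}} .
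\end{equation}
Equations (\ref{R3}) and (\ref{iso}) fix the transforms of the other components. The noises then enter through
\begin{equation}\label{S}
{\cal S}(s)={\cal N}\left(1,\;-\frac{Z_{12}}{Z_{22}},\;(s-A^T)^{-1}\Big({\bf c}_1-\frac{Z_{12}}{Z_{22}}{\bf c}_2\Big)
\right).
\end{equation}
Parseval's identity on the line ${\rm Re}\,s=-3/2$ gives the main result.

\emph{Let $\varepsilon\to0$ and $(m,\sigma)\to(m_0,\sigma_0)$ in any manner. Suppose that at $(m_0,\sigma_0)$
conditions (\ref{C1})--(\ref{C3}) hold, and that $\Lambda>-3/2$ is attained only by a simple real root or a simple
conjugate pair. Then}
\begin{equation}\label{main}
{\cal P}_\zeta=\frac{H^3T}{\pi^2{\cal L}_X\dot\phi^2}\left(\frac{3r}{{\cal L}_X}\right)^{\Lambda+1/2}
\left[{\cal C}+o(1)\right],
\end{equation}
\begin{equation}\label{C}
{\cal C}=\frac{2^{\Lambda+3/2}}{8\pi}\int_{-\infty}^\infty d\omega\;{\cal S}(s)
\Big|\sum_\lambda(2/\varepsilon)^{i\,{\rm Im}\lambda/2}\,W_\lambda(s)\Big|^2,\qquad s=-\tfrac32+i\omega .
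\end{equation}
All roots are evaluated at the actual $m$ and $\sigma$. At fixed sound speed $m\ln\varepsilon\to0$, and one may set
$m=0$. If $\Lambda<-3/2$, Eqs.~(\ref{mid}) and (\ref{tail}) make $\|R\|$ decay uniformly with a power faster than
$z^{-3/2}$. Then $I$ tends to its finite value at $\varepsilon=0$, given by Eq.~(\ref{Phi}).

As a check, take the radiation bath with $c=m=0$. Then $\lambda=0$, $B_0={\cal S}=1$, $P_\lambda=P_2$ and
${\cal C}=\sqrt\pi/4$. This agrees with the known results for constant dissipation \cite{HMB,EFT}. It differs from the
strong-dissipation limit of the estimate in \cite{ZZ} by the factor $\sqrt\pi/2{\cal L}_X$.

Now consider viscous radiation with $0<c<4$ and $3\sigma(2c-5)<2$. In Eq.~(\ref{radpoly}) only the constant term of
$P_1$ is negative. There is exactly one positive root $\lambda$, and it decreases with both $m$ and $\sigma$. The
quotient $P_\lambda$ has degree at most two and positive coefficients, so its roots have negative real parts.
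Equation (\ref{main}) therefore applies for every $m\geq0$, with
\begin{equation}\label{Svis}
{\cal S}=\frac{|1+3\sigma(s+4)|^2+3\sigma c^2}{|1+3\sigma(s+4-c)|^2}.
\end{equation}
No factor in Eq.~(\ref{B}) vanishes, so ${\cal C}>0$. At $m=0$ the exponent solves
\begin{equation}\label{lam}
\lambda+3\sigma\lambda(\lambda+4+c)=3c .
\end{equation}
With $\ell_1=c/\sigma\lambda$ and $\ell_2=4-c+1/3\sigma$, the amplitude is given by
\begin{align}
B_\lambda&=\frac{5\lambda/3+4-c}{\lambda+4+c}\left(\frac\sigma2\right)^{\lambda/2}
\frac{\Gamma(\frac52)\,\Gamma(2+\frac c2)\,\Gamma(\frac{\lambda+\ell_1}2)}
{\Gamma(\frac{5+\lambda}2)\,\Gamma(2+\frac{c+\lambda}2)\,\Gamma(\frac{\ell_1}2)},\\
W_\lambda&=B_\lambda\,\Gamma\!\left(\frac{\lambda-s}2\right)
\frac{\Gamma(1+\frac{s+\ell_2}2)\,\Gamma(1+\frac{\lambda+\ell_1}2)}
{\Gamma(1+\frac{\lambda+\ell_2}2)\,\Gamma(1+\frac{s+\ell_1}2)} .
\end{align}
At $\sigma=0$ we recover the exponent $3c$ of \cite{GM}. For general $\nu$ it becomes $3c/\nu$, which reproduces
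\cite{MR}, whose DBI friction has $\nu=c_s^{-2}$.

At small viscosity $\lambda\simeq3c[1-12(1+c)\sigma]$. For $c=3$ this is $9-432\sigma$, whereas the estimate in
Eq.~(64) of \cite{GM} corresponds to $9-121.5\sigma$. Reference \cite{BBR} reported no growing mode for $\sigma>3$.
Equation (\ref{lam}) shows that the growth is weak there but survives asymptotically. For $c=1$ and $\sigma=3$ it
gives $\lambda\simeq0.064$. For $c>5/2$, a pole of Eq.~(\ref{Svis}) reaches the integration line as $3\sigma(2c-5)\to2$,
while $W_\lambda(-3/2)\ne0$. Thus ${\cal C}$ diverges as $(\ell_2-3/2)^{-1}$, and condition (\ref{C2}) cannot be
dropped. For cubic dissipation this happens at $\eta H/\rho=2/3$.

Our second application is a model of sphaleron heating, in which the friction produces a charge that is removed only
by expansion \cite{BDZ}. We take $\sigma=m=0$ and
\begin{equation}
F=\Upsilon(\dot\phi-f\mu),\qquad\Upsilon\propto T^3,\qquad\dot n+3H(1+h)n=fF,
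\end{equation}
where $f$ is a constant and $\mu$ is the chemical potential. We allow any conformal equation of state, and do not
expand it in $\mu/T$. Define
\begin{equation}
u=\frac{f\mu}{\dot\phi}=\frac{\mu n}{w},\qquad\chi=\left(\frac{\partial\ln\mu}{\partial\ln n}\right)_\rho,\qquad
\nu=\frac1{1-u}.
\end{equation}
The two forms of $u$ agree because $3Hn=fF$ and $3Hw=F\dot\phi$. Use the variables $q_1=\delta\rho/4\rho$ and
$q_2=\delta n/n-3q_1$. Scale invariance and the Gibbs-Duhem relation give $\delta\ln\mu=q_1+\chi q_2$ and
$\delta\ln T=q_1-u\nu\chi q_2$. Hence
\begin{equation}
\begin{gathered}
\delta F/F=\nu\left[D\psi+(3-4u)q_1-4u\chi q_2\right]-\xi_1,\qquad\delta p_L/3w=q_1/3,\\
(D+4)q_1=D\psi+\delta F/F-h,\qquad(D+3)q_2=3(q_1-D\psi).
\end{gathered}
\end{equation}
The polynomials factorize:
\begin{equation}
\begin{aligned}
P_0&=\nu(s+3)(s+16-16u-\lambda),&P_1&=\tfrac13\nu(s+3)(s-\lambda),\\
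P_2&=\tfrac13(s+3),&P_3&=\tfrac13(s+3)[4(s+3)+\nu(s-\lambda)],
\end{aligned}
\end{equation}
with
\begin{equation}\label{lamchem}
\lambda=9-12u(1+\chi).
\end{equation}
Thermodynamic stability gives $\chi>0$. Moreover $\alpha=\nu$ and $g\kappa/\nu=(4+\nu)(3-4u)$, so conditions
(\ref{C1})--(\ref{C3}) hold for $0<u\le3/4$. The force noise has strength $2\Upsilon T$, which gives
${\cal N}=\nu|R_1-\Pi|^2$ and ${\cal S}=\nu$. Equation (\ref{outer}) sums to $y^{\lambda/2}e^{-y/2\nu}$, and the
remaining integral is elementary. For $\lambda>-3/2$ we obtain
\begin{equation}\label{chem}
{\cal P}_\zeta\simeq\frac{H^3T}{2\pi^2{\cal L}_X\dot\phi^2}\,\Gamma\!\left(\lambda+\tfrac32\right)
\left[\frac{(\lambda+3)\,\Gamma(\frac52)\,\Gamma(8-8u-\frac\lambda2)}
{12^{1+\lambda/2}(1-u)\,\Gamma(\frac{5+\lambda}2)\,\Gamma(8-8u)}\right]^2
\left(\frac{\Upsilon}{H{\cal L}_X}\right)^{\lambda+1/2}.
\end{equation}
For a small chemical potential $\chi\to1$ and $\lambda\simeq9-24u$. The growing mode is absent when $u(1+\chi)\ge3/4$.
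The charge changes the exponent itself, so at strong dissipation its effect cannot be captured by inserting an
effective $\Upsilon$ in the neutral spectrum.

Complex leading roots also occur. Let the friction follow a lagging temperature, $\delta\ln\Upsilon=-q_2$ with
$(1+D/2)q_2=\delta T/T$, and take $\sigma=m=0$. Then $P_0=s^2+6s+6$, $P_1=(s^2+2s+6)/3$, $P_2=(s+2)/3$, $\alpha=4$ and
$\kappa=0$. All conditions hold, with $\lambda=-1\pm i\sqrt5$. Equation (\ref{C}) takes the log-periodic form
${\cal C}_0+{\cal C}_1\cos(\sqrt5\ln r+{\rm const})$.

Finally, suppose that the tensor modes have their vacuum spectrum ${\cal P}_T=2H^2/\pi^2M_p^2$. Using
$\epsilon_H=({\cal L}_X+r)\dot\phi^2/2M_p^2H^2$, the tensor-to-scalar ratio for ${\cal C}>0$ is
\begin{equation}
\frac{{\cal P}_T}{{\cal P}_\zeta}\simeq\frac{12\epsilon_H}{{\cal C}}\,\frac HT
\left(\frac{{\cal L}_X}{3r}\right)^{\Lambda+3/2}.
\end{equation}

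\section{Conclusions}\label{sec5}

We have found the strong-dissipation spectrum of noncanonical warm inflation for a viscous bath with any finite
number of relaxing variables. The homogeneous modes decide whether slow roll is an attractor, and the isobaric modes
fix the power of $r$ in the spectrum. The pinned modes and the sound waves control its sensitivity to short
wavelengths. Shear viscosity and inflaton inertia lower the growth exponent of radiation without making it vanish. A
diluted charge can remove the growing mode, and the resulting spectrum is Eq.~(\ref{chem}).

The result is asymptotic, and we have not bounded the rate of convergence. For large exponents the approach is slow:
for ideal radiation with $c=3$, Ref.~\cite{MG} finds the asymptotic growth only for $\Upsilon/H\gtrsim10^4$. At
moderate dissipation one should use Eq.~(\ref{spec}) with the convergent series (\ref{rec}). The fluid description
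also requires a mean free path shorter than $\varepsilon^{1/2}/H$. Beyond that range, our viscous formulas are
statements about the first-order hydrodynamic model used in \cite{BBR,BBMR}. Charge diffusion, repeated leading roots
and the borderline case $\Lambda=-3/2$ are left for future work.

\begin{thebibliography}{99}
\bibitem{Guth} A. H. Guth, Phys. Rev. D {\bf 23}, 347 (1981).
\bibitem{BereraFang} A. Berera and L.-Z. Fang, Phys. Rev. Lett. {\bf 74}, 1912 (1995); A. Berera, Phys. Rev. Lett.
{\bf 75}, 3218 (1995).
\bibitem{ZZ} X.-M. Zhang and J.-Y. Zhu, ``Extension of warm inflation to noncanonical scalar fields,''
arXiv:1402.0205.
\bibitem{MX} I. G. Moss and C. Xiong, arXiv:0808.0261.
\bibitem{GM} C. Graham and I. G. Moss, JCAP 07 (2009) 013, arXiv:0905.3500.
\bibitem{MR} M. Motaharfar and R. O. Ramos, arXiv:2105.01131.
\bibitem{MG} M. Mirbabayi and A. Gruzinov, JCAP 02 (2023) 012, arXiv:2205.13227.
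\bibitem{codes} G. Ballesteros, A. P\'erez Rodr\'iguez and M. Pierre, arXiv:2304.05978; G. S. Rodrigues and
R. O. Ramos, arXiv:2504.17760; U. Kumar and S. Das, arXiv:2604.24654.
\bibitem{BBR} M. Bastero-Gil, A. Berera and R. O. Ramos, JCAP 07 (2011) 030, arXiv:1106.0701.
\bibitem{BBMR} M. Bastero-Gil, A. Berera, I. G. Moss and R. O. Ramos, arXiv:1401.1149.
\bibitem{BDZ} K. V. Berghaus, M. Drewes and S. Zell, arXiv:2503.18829.
\bibitem{Mojahed} A. Ghoshal and A. Strumia, arXiv:2611.09893; M. A. Mojahed, arXiv:2611.31600.
\bibitem{BHM} E. Broadberry, A. Hook and S. Mondal, arXiv:2505.07943.
\bibitem{NNS} K. Nishii, T. Noumi and F. Sano, arXiv:2611.35959.
\bibitem{Field} G. B. Field, Astrophys. J. {\bf 142}, 531 (1965).
\bibitem{Villani} C. Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. {\bf 202}, No. 950 (2009).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Secs. 16.5 and 16.11.
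\bibitem{HMB} L. M. H. Hall, I. G. Moss and A. Berera, arXiv:astro-ph/0305015.
\bibitem{EFT} D. L\'opez Nacir, R. A. Porto, L. Senatore and M. Zaldarriaga, arXiv:1109.4192.
\end{thebibliography}

\end{document}
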